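# Short proofs of Choe's theorems on equations and syzygies of secant varieties of osculating varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choe constructed equations and linear syzygies of secant varieties of osculating varieties from tensors of linear forms. He proved that they give the whole linear strand for suitable Segre varieties, and all equations of lowest degree for curves of large degree. We give short proofs of all these theorems. The equations vanish by the pigeonhole principle. The syzygies are wedge products in the exterior algebra of the standard representation of a symmetric group, and one evaluation shows that they are nonzero. For curves we also improve the degree bound.

## 1. Introduction

We work over $\mathbb C$. Fix integers $q\ge1$, $k\ge0$ and $p\ge0$, and put
$$m=q+1,\qquad \ell=2k+2,\qquad n=m+p.$$

Let $X\subseteq\mathbb PV$ be an irreducible nondegenerate projective variety, where $V$ is the space of linear forms. Let $\widehat X\subseteq V^*$ be its cone. Let $\phi:U\to\widehat X$, with $U$ a ball, be a lift of a holomorphic chart of the smooth locus. The *osculating space* at $t\in U$ is
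$$O_t=\langle\partial^\alpha\phi(t):|\alpha|\le k\rangle .$$
The cone over $\sigma_q\tau^kX$ is the Zariski closure of the union of the spaces $O_{t_1}+\dots+O_{t_q}$. By irreducibility it does not depend on the chart. Write $I$ for its ideal and $K_{p,m}(I)=\operatorname{Tor}_p(I,\mathbb C)_{p+m}$.

Let $V_1,\dots,V_\ell$ be nonzero finite-dimensional vector spaces. A linear map $T:V_1\otimes\dots\otimes V_\ell\to V$ is *$X$-multiplicative* if

- $T(v_1\otimes\dots\otimes v_\ell)\ne0$ whenever all $v_i\neq0$, and
- $T^*x$ is decomposable (possibly zero) for general, hence all, $x\in\widehat X$.

We regard symmetric and exterior powers as subspaces of tensor powers. For $f_i\in V_i^{\otimes d}$, define the product
$$f_1\cdots f_\ell=T^{\otimes d}(f_1\otimes\dots\otimes f_\ell)\in V^{\otimes d}.\tag{1}$$
Since $\ell$ is even, a product of $\ell$ alternating tensors is symmetric. This gives Choe's map
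$$b:\textstyle\bigwedge^mV_1\otimes\dots\otimes\bigwedge^mV_\ell\longrightarrow S^mV.$$
For a tuple $p_*=(p_1,\dots,p_\ell)$ of nonnegative integers with sum $p$, put
$$B_{p_*}=\bigotimes_{i=1}^{\ell}S^{(p_i+1,\,1^{n-p_i-1})}V_i .$$
This is nonzero exactly when $\dim V_i\ge n-p_i=p-p_i+q+1$ for all $i$.

We prove the following four theorems. The first two are the ones introduced as main theorems in [C].

**Theorem A** ([C, Theorem 1.1]). *If $T$ is $X$-multiplicative, the image of $b$ lies in $I_m$. It is nonzero if $\dim V_i\ge m$ for all $i$.*

**Theorem B** ([C, Theorem 1.6]). *If $T$ is $X$-multiplicative, there is a natural map $b_{p_*}:B_{p_*}\to K_{p,m}(I)$, equal to $b$ for $p=0$. It is nonzero if $\dim V_i\ge n-p_i$ for all $i$.*

**Theorem C** ([C, Theorem 1.7]). *For the Segre variety $X=\mathbb PV_1\times\dots\times\mathbb PV_\ell$,*
$$K_{p,m}(I)\cong\bigoplus_{p_1+\dots+p_\ell=p}B_{p_*}$$
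*as representations of $\prod_i\mathrm{GL}(V_i)$. In particular, $I_m=\bigotimes_i\bigwedge^mV_i$, and $K_{p,m}(I)=0$ when $(\ell-1)p>\sum_i(\dim V_i-m)$.*

**Theorem D** (cf. [C, Theorem 1.4]). *Let $X=C\subseteq\mathbb PH^0(L)$ be a smooth projective curve of genus $g$, with $L$ very ample and*
$$\deg L\ge(2k+1)(2g+q)+\min\{2g+q,\ g+2q+1\}.$$
*Then there is a factorization $L=L_1\otimes\dots\otimes L_\ell$ whose multiplication tensor gives a surjection $b:\bigotimes_i\bigwedge^mH^0(L_i)\to I_m$.*

### Previous results and proofs

For $k=0$, Theorem A is the classical construction of equations by minors [EKS]. Theorem B extends the Green–Lazarsfeld nonvanishing theorem [GL1]. Theorem C for $k=0$ describes the linear strand of Lascoux's resolution [L], and its case $(p,q,k)=(0,1,1)$ is due to Oeding and Raicu [OR].

The general statements are due to Choe, who proves Theorem D for $\deg L\ge(2k+2)(2g+q)$. Agostini and Park [AP, Theorem A] independently proved the case $k=0$, with the bound stated above. For related work on syzygies of symmetric products of curves, see [NW].

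The only proofs of the general statements that I know are those in [C].

- The containment in Theorem A is deduced from the prolongation theorem and a description of $I_m$ by orders of vanishing along diagonals. This includes the shorter variant in [C, Remark 4.1].
- The nonvanishing assertions and Theorem C use two families of products of Koszul cycles and an induction on the number of factors that alternates between symmetric and exterior algebras. They rely on Lascoux's theorem, an exterior analogue of it, and Eisenbud's theorem on 1-generic matrices.
- Theorem D uses an induction in the style of Rathmann [R], Green's vanishing theorem, and Clifford's theorem with its equality case.

### What is new

We prove Theorem A directly from the definitions. A single formula, (2) below, then gives the syzygies for all $p,q,k$, and at a suitable point exactly one of its terms is nonzero. Theorem C follows from an identity for transpositions and a count of contents of tableaux. None of the machinery listed above is used, and Lascoux's linear strand is recovered as a special case.

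For Theorem D we keep Choe's reduction to a cohomology vanishing, and we prove that reduction here. We replace the proof of the vanishing by restriction to one curve, on which the bundle is filtered by nonspecial line bundles. The resulting bound is smaller than Choe's when $g>q+1$. To my knowledge this improvement is new for $k\geq1$.

### Standard facts used

Write $[\lambda]$ for the irreducible $\mathfrak S_n$-module of shape $\lambda$. It is self-dual, and $[\lambda]\otimes\mathrm{sgn}=[\lambda']$. Let $H\subset\mathbb C^n$ be the subspace where the coordinates sum to zero.

- **Schur–Weyl duality** [FH, Lecture 6]. We have $W^{\otimes n}=\bigoplus_\lambda S^\lambda W\otimes[\lambda]$. The module $S^\lambda W$ is nonzero exactly when $\lambda$ has at most $\dim W$ rows. The nonzero ones are irreducible and pairwise nonisomorphic.
- **Hooks** [FH, Lecture 4]. We have $\bigwedge^aH=[n-a,1^a]$.
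- **Young's basis** [OV]. The module $[\lambda]$ has a basis indexed by standard tableaux in which the Jucys–Murphy element $\sum_{a<j}(a\,j)$ is diagonal. Its eigenvalue is the content (column minus row) of the box containing $j$.

Section 5 also uses Riemann–Roch, Serre duality, the Künneth formula, and cohomology and base change.

## 2. The equations

Let $T$ be $X$-multiplicative. Since $\phi(U)$ spans $V^*$ and $T\ne0$, we may shrink $U$ so that $T^*\phi$ is nowhere zero and
$$T^*\phi=\phi_1\otimes\dots\otimes\phi_\ell$$
with $\phi_i:U\to V_i^*$ holomorphic. Each $\phi_i(U)$ spans $V_i^*$. Indeed, if some $v_i\neq0$ vanished on it, then $T(v_1\otimes\dots\otimes v_\ell)$ would vanish on $\phi(U)$ and so be zero.

Thus $V^{\otimes d}$ and the $V_i^{\otimes d}$ are spaces of holomorphic functions on $U^d$, and *(1) is the ordinary product of functions.*

**Proof of Theorem A.** Let $f_i\in\bigwedge^mV_i$ and $F=f_1\cdots f_\ell$. If all the $f_i$ are nonzero, so is their product, because $U^m$ is connected. This proves the second assertion.

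Let $y=y_1+\dots+y_q$ with $y_j\in O_{t_j}$. By the Leibniz rule, $T^*y_j$ is a linear combination of decomposable tensors that differ from $\phi_1(t_j)\otimes\dots\otimes\phi_\ell(t_j)$ in at most $k$ factors. Expand
$$F(y,\dots,y)=(f_1\otimes\dots\otimes f_\ell)(T^*y,\dots,T^*y)$$
accordingly. In each term, two of the $q+1$ arguments come from the same $y_j$. These two differ in at most $2k<\ell$ factors, so they share a factor, say the $i$th. The term vanishes because $f_i$ is alternating. ∎

We will also need the usual polarization argument for secant varieties (cf. [LM]).

**Lemma 1.** *We have $I_q=0$. If $F\in I_m$, then $F(y,y',y_3,\dots,y_m)=0$ whenever $y,y'$ lie in the same osculating space and $y_3,\dots,y_m\in V^*$.*

*Proof.* For $F\in I_q$ and $y_j\in\phi(U)$, the polynomial $F$ vanishes at $\sum c_jy_j$ for all scalars $c_j$. The coefficient of $c_1\cdots c_q$ gives $F(y_1,\dots,y_q)=0$. Since $\phi(U)$ spans $V^*$, we get $F=0$.

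For $F\in I_m$ and $y\in O_t$, evaluate instead at $cy+c_3y_3+\dots+c_my_m$, which has $q$ summands. The coefficient of $c^2c_3\cdots c_m$ gives $F(y,y,y_3,\dots,y_m)=0$. Polarize in $y$ and extend linearly in the $y_j$. ∎

## 3. The syzygies

Put $Q=\{1,\dots,m\}$ and $P=\{m+1,\dots,n\}$. Call a vector $v$ in an $\mathfrak S_n$-module $M$ a *cycle* if

- **(C1)** $v$ is fixed by $\mathfrak S_Q$ and alternating under $\mathfrak S_P$;
- **(C2)** $v+\sum_{a\in Q}(a\,j)v=0$ for every $j\in P$.

For $M=V^{\otimes n}$, (C1) says that $v\in S^mV\otimes\bigwedge^pV$, and (C2) says that the Koszul differential kills $v$. Since $I_{m-1}=0$, the group $K_{p,m}(I)$ is the space of cycles lying in $I_m\otimes V^{\otimes p}$.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$. Write elements of $M\otimes\bigwedge^a\mathbb C^n$ as $\Omega=\sum_{|J|=a}\Omega_J\otimes e_J$, where $e_J$ is the increasing wedge product. The subspace $\bigwedge^aH$ is the kernel of contraction $\partial$ with the coordinate sum.

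**Lemma 2.** *The map $\Omega\mapsto\Omega_P$ identifies $(M\otimes\bigwedge^pH)^{\mathfrak S_n}$ with the space of cycles in $M$.*

*Proof.* The group $\mathfrak S_n$ is transitive on $p$-subsets, and the stabilizer of $P$ is $\mathfrak S_Q\times\mathfrak S_P$. So invariant elements $\Omega\in M\otimes\bigwedge^p\mathbb C^n$ correspond to vectors $v=\Omega_P$ satisfying (C1). The coefficient of $e_{P\setminus\{j\}}$ in $\partial\Omega$ is $\pm\big(v+\sum_{a\in Q}(a\,j)v\big)$. By invariance, $\partial\Omega=0$ exactly when these coefficients vanish. ∎

**Proof of Theorem B.**

*Construction.* By Schur–Weyl duality,
$$S^{(a+1,1^{n-a-1})}W=\big(W^{\otimes n}\otimes\textstyle\bigwedge^aH\big)^{\mathrm{sgn}},$$
where the superscript denotes the part on which $\mathfrak S_n$ acts by the sign. So an element $\omega^i$ of the $i$th factor of $B_{p_*}$ is a sign-equivariant function $U^n\to\bigwedge^{p_i}H$. Since $\ell$ is even, the pointwise wedge product $\omega^1\wedge\dots\wedge\omega^\ell$ is an invariant element of $V^{\otimes n}\otimes\bigwedge^pH$. Define
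$$b_{p_*}(\omega^1\otimes\dots\otimes\omega^\ell)=(\omega^1\wedge\dots\wedge\omega^\ell)_P=\sum_{\substack{P=J_1\sqcup\dots\sqcup J_\ell\\ |J_i|=p_i}}\pm\,\omega^1_{J_1}\cdots\omega^\ell_{J_\ell}.\tag{2}$$

This is a cycle by Lemma 2. Each $\omega^i_{J_i}$ is alternating in the variables indexed by $Q$, because $\mathfrak S_Q$ fixes $e_{J_i}$. By Theorem A, every term lies in $I_m\otimes V^{\otimes p}$. Hence (2) belongs to $K_{p,m}(I)$. By (1), the formula is independent of the chart and natural in $T$.

*Nonvanishing.* Given $u_0,\dots,u_{n-a-1}\in V_i$, let $\mathbf u_r$ be the column vector $(u_r(t_j))_{j=1}^n$. Identify $\bigwedge^a\mathbb C^n$ with the alternating $a$-forms on $\mathbb C^n$, and put
$$\omega(c_1,\dots,c_a)=\det(c_1\mathbf u_0,\dots,c_a\mathbf u_0,\ \mathbf u_0,\mathbf u_1,\dots,\mathbf u_{n-a-1}),$$
where products of vectors are taken coordinatewise. A permutation of the indices permutes the rows, and the determinant vanishes when $c_1=(1,\dots,1)$. Therefore $\omega\in(V_i^{\otimes n}\otimes\bigwedge^aH)^{\mathrm{sgn}}$. Its coefficients are
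$$\omega_J=\pm\prod_{j\in J}u_0(t_j)\cdot\det\big(u_r(t_j)\big)_{j\notin J,\ 0\le r<n-a}.\tag{3}$$

Fix a partition $P=P_1\sqcup\dots\sqcup P_\ell$ with $|P_i|=p_i$, and a general point $t=(t_1,\dots,t_n)\in U^n$. Since $\phi_i(U)$ spans $V_i^*$, any set of at most $\dim V_i$ of the $t_j$ imposes independent conditions on $V_i$. We have $\dim V_i\ge n-p_i>|P\setminus P_i|$. So we can choose $u_0\in V_i$ that vanishes at $t_j$ exactly when $j\in P\setminus P_i$. We can then choose $u_1,\dots,u_{n-p_i-1}$ so that the determinant in (3) is nonzero for $J=P_i$.

Let $\omega^i$ be the resulting form, with $a=p_i$. By (3), among the $p_i$-subsets $J\subseteq P$, only $J=P_i$ has $\omega^i_J(t)\ne0$. So exactly one term of (2) is nonzero at $t$. ∎

## 4. Segre varieties

In this section $X$ is the Segre variety, $V=V_1\otimes\dots\otimes V_\ell$, and $T$ is the identity.

**Lemma 3.** *We have $I_m=\bigotimes_i\bigwedge^mV_i$.*

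*Proof.* Theorem A gives one inclusion. For the other, let $F\in I_m$, and let $s_i$ exchange the first two slots of $V_i^{\otimes m}$.

The osculating space at a decomposable tensor $x$ contains every decomposable tensor that differs from $x$ in at most $k$ factors. Suppose decomposable tensors $y,y'$ share two factors. Then they lie in a common osculating space: let $x$ have the two shared factors, $k$ further factors from $y$, and the remaining $k$ from $y'$.

Apply Lemma 1 and polarize in the two shared factors. This gives $(1+s_i)(1+s_{i'})F=0$ for all $i\ne i'$. So on each nonzero joint eigencomponent of $F$, at most one $s_i$ has eigenvalue $+1$. The number of such $i$ is even, because $s_1\cdots s_\ell F=F$ and $\ell$ is even. Hence $s_iF=-F$ for all $i$. The same holds for any pair of slots. ∎

On a tensor product of $\ell$ representations of $\mathfrak S_n$, write $\sigma^{(i)}$ for the action of $\sigma$ on the $i$th factor, and $\sigma=\prod_i\sigma^{(i)}$ for the diagonal action. Consider the further condition

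- **(C3)** $\sigma^{(i)}v=v$ for all $\sigma\in\mathfrak S_Q$ and all $i$.

The next proof uses contents of boxes, as does the computation of the homology of chessboard complexes by Friedman and Hanlon [FrH].

**Proposition 4.** *Suppose $[\mu_1]\otimes\dots\otimes[\mu_\ell]$ contains a nonzero cycle $v$ satisfying (C3). Then $\mu_i=(n-p_i,1^{p_i})$ with $\sum_ip_i=p$, and $v$ is unique up to a scalar.*

*Proof.* **(a) An identity for transpositions.** We claim that every transposition $s$ satisfies
$$(1-s^{(i)})(1-s^{(i')})v=0\qquad(i\ne i').\tag{4}$$
For $s\in\mathfrak S_Q$ this follows from (C3).

Let $s=(a\,j)$ with $a\in Q$ and $j\in P$, and choose $a'\in Q\setminus\{a\}$. For each $c\in Q$, the vector $(c\,j)v$ satisfies (C3) with $Q$ replaced by $(Q\setminus\{c\})\cup\{j\}$. This set contains $\{a,j\}$ or $\{a',j\}$. So the operator
$$\big(1-(a\,j)^{(i)}\big)\big(1-(a'\,j)^{(i')}\big)$$
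kills every $(c\,j)v$, and by (C2) it kills $v$. Conjugating by $(a\,a')^{(i')}$, which fixes $v$, gives (4).

Finally, let $s=(j\,j')$ with $j,j'\in P$. The previous case applies to each $(c\,j)v$, with $c$ and $j$ exchanged between $Q$ and $P$. Summing over $c\in Q$ and using (C2) gives (4).

Now expand $s=\prod_i\big(1-(1-s^{(i)})\big)$ and use (4). We obtain
$$\sum_i(1-s^{(i)})v=(1-s)v.\tag{5}$$

**(b) The shapes.** Expand $v$ in the tensor product of Young's bases, and fix a tuple of tableaux that occurs. Let $c_i(j)$ be the content of $j$ in the $i$th tableau. By (C3), $c_i(j)=j-1$ for $j\le m$, so the entries $1,\dots,m$ lie in the first rows.

For $j>m$, sum (5) over $s=(a\,j)$ with $a<j$. On the right, the indices $a\in Q$ contribute $(m+1)v$ in total, by (C2). Each remaining index contributes $2v$, by (C1). Hence
$$\sum_i\big(j-1-c_i(j)\big)=2j-m-1.\tag{6}$$

Assume inductively that the entries less than $j$ form hooks, with $r_i$ boxes below the first row, and that $\sum_ir_i=j-1-m$. This holds for $j=m+1$. Put $\delta_i=j-1-c_i(j)-r_i$. Then (6) says that $\sum_i\delta_i=j$, while
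$$\delta_i=\begin{cases}0&\text{if $j$ extends the first row},\\ j&\text{if $j$ extends the first column},\\ j-1-r_i&\text{if $j$ is in position }(2,2).\end{cases}$$
A value of the third kind lies strictly between $0$ and $j$, so there cannot be exactly one such value. Two of them sum to at least $2(j-1)-(j-1-m)=j+m-1>j$, which is also impossible. So $j$ extends the first column in exactly one tableau and the first row in all the others. This completes the induction and proves the assertion about the $\mu_i$.

**(c) Uniqueness.** By Lemma 2 and self-duality, the space of cycles in $\bigotimes_i\bigwedge^{p_i}H$ embeds in $\operatorname{Hom}_{\mathfrak S_n}(H^{\otimes p},\bigwedge^pH)$. We show that every $f$ in this space is a multiple of the wedge product.

Let $h_j$ be the orthogonal projection of $e_j$ to $H$. A transposition $s$ acts on $H$ as a reflection, so $(\bigwedge^pH)^s=\bigwedge^p(H^s)$. The vector $f(h_{j_1}\otimes\dots\otimes h_{j_p})$ is fixed by all transpositions of the remaining indices. It therefore lies in $\bigwedge^p\langle h_{j_1},\dots,h_{j_p}\rangle$. So it is zero if an index is repeated, and otherwise it is a multiple of $h_{j_1}\wedge\dots\wedge h_{j_p}$. The multiple is constant, because $\mathfrak S_n$ is transitive on tuples of distinct indices. ∎

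**Proof of Theorem C.** On $V^{\otimes n}=\bigotimes_iV_i^{\otimes n}$, let $\sigma^{(i)}$ be the permutation action on $V_i^{\otimes n}$ multiplied by $\operatorname{sgn}\sigma$. Since $\ell$ is even, the diagonal action is the usual one. By Lemma 3, $K_{p,m}(I)$ is the space of cycles satisfying (C3). Schur–Weyl duality gives
$$V^{\otimes n}=\bigoplus_{\mu_1,\dots,\mu_\ell}\Big(\bigotimes_iS^{\mu_i'}V_i\Big)\otimes\Big(\bigotimes_i[\mu_i]\Big),$$
and (C1)–(C3) concern only the second factor of each summand.

By Proposition 4, only the modules $B_{p_*}$ can occur in $K_{p,m}(I)$, each at most once. Each nonzero $B_{p_*}$ does occur, by Theorem B. The vanishing assertion follows by summing the inequalities $\dim V_i-m\ge p-p_i$. ∎

Both Choe's maps and ours are obtained from the Segre case by applying $T$. By multiplicity one, (2) agrees with his map up to a nonzero scalar.

## 5. Curves

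We now prove Theorem D. The resolution in Step 3 and the exchange of projections in Step 4 follow [C], but we work on $C^m$ instead of the symmetric product. The filtration in Step 5 is a version of the one used by Green and Lazarsfeld [GL2].

**Step 1: vanishing along the diagonals.** Identify $H^0(L)^{\otimes m}$ with $H^0(C^m,L^{\boxtimes m})$. Let $\Delta\subset C^m$ be the sum of the pairwise diagonals. We claim that every $F\in I_m$ vanishes along $(\ell-1)\Delta$.

Fix $y_3,\dots,y_m$ and put $F_{a,c}(t)=F(\phi^{(a)}(t),\phi^{(c)}(t),y_3,\dots,y_m)$. Then $F_{a,c}'=F_{a+1,c}+F_{a,c+1}$. So if all $F_{a,c}$ with $a+c=d-1$ vanish, those with $a+c=d$ agree up to sign. For $d\le2k$, one of the latter has $a,c\le k$ and vanishes by Lemma 1. By induction, $F_{a,c}=0$ for $a+c\le 2k=\ell-2$. This proves the claim.

It therefore suffices to show that every symmetric section of $L^{\boxtimes m}(-(\ell-1)\Delta)$ lies in the image of $b$.

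**Step 2: the factorization.** We use the following observation, for $e\ge0$.

> A general line bundle $N$ of degree at least $g+2e-1$ has $H^1(N(-\xi))=0$ for every effective divisor $\xi$ of degree $e$.

Indeed, if the vanishing fails, then $N\cong\omega_C(\xi-\xi')$ with $\xi'$ effective of degree at most $g-1-e$. Such bundles depend on at most $g-1$ parameters.

Fix a point $z\in C$ and line bundles $L_3,\dots,L_\ell$ of degree $2g+q$. Put
$$r=\min\{2g+q,\ g+2q+1\}-g-1\ge0.$$
Choose a general line bundle $G$ of degree $g+1$. Set $L_1=G(rz)$, and define $L_2$ by $L=L_1\otimes\dots\otimes L_\ell$. Then $\deg L_2\ge2g+q$, and the following hold.

1. $H^1(G(-x))=0$ for all $x\in C$. In particular, $|G|$ is a base-point-free pencil.
2. $H^1(L_i(-\xi))=0$ for all $i$ and all effective $\xi$ of degree at most $m$.
3. $H^1(L_i\otimes G^{-1}(-qz))=0$ for $i\ge2$.

Property 1 is the observation with $e=1$. Property 2 holds by degree when $\deg L_i\ge2g+q$, and otherwise by the observation with $e=m$. The bundles in property 3 have degree at least $g-1$ and are fixed twists of $G^{-1}$ or $G^{-2}$. Each is therefore general, and the observation applies with $e=0$.

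**Step 3: a Koszul resolution.** Suppose $H^1(N(-\xi))=0$ for all effective $\xi$ of degree $j$. Let $M_{j,N}\subseteq H^0(N)\otimes\mathcal O_{C^j}$ be the subbundle with fibres $H^0(N(-x_1-\dots-x_j))$.

For $j=m$, the quotient bundle $E$ has fibres $H^0(N|_{x_1+\dots+x_m})$. The determinant of the evaluation map $E\to\bigoplus_a\mathrm{pr}_a^*N$ is locally a product of Vandermonde determinants. Hence $\det E=N^{\boxtimes m}(-\Delta)$, and we have the Koszul resolution
$$\cdots\to\textstyle\bigwedge^{m-j}H^0(N)\otimes S^jM_{m,N}\to\cdots\to\bigwedge^mH^0(N)\otimes\mathcal O\to N^{\boxtimes m}(-\Delta)\to0 .$$
The last map regards an alternating tensor as a section on $C^m$.

Tensor together these resolutions for $N=L_2,\dots,L_\ell$, and twist by $L_1^{\boxtimes m}$. This gives a resolution $\mathcal F_\bullet$ of $L^{\boxtimes m}(-(\ell-1)\Delta)$ with
$$\mathcal F_0=L_1^{\boxtimes m}\otimes\bigotimes_{i\ge2}\textstyle\bigwedge^mH^0(L_i).$$

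Let $\mathfrak S_m$ act by permutations on $C^m$ and $L_1^{\boxtimes m}$, and trivially on the constant spaces $H^0(L_i)$. Since $\ell-1$ is odd, the augmentation is equivariant once the action on its target is twisted by the sign. On the sign parts of global sections, it is the map $b$ from $\bigotimes_i\bigwedge^mH^0(L_i)$ to the symmetric sections of $L^{\boxtimes m}(-(\ell-1)\Delta)$. Taking sign parts is exact. So $b$ is surjective provided that
$$H^j(C^m,\mathcal F_j)^{\mathrm{sgn}}=0\qquad(1\le j\le m).$$

**Step 4: exchanging projections.** The bundle $\mathcal F_j$ is an equivariant direct summand of a sum of bundles
$$\mathcal A=L_1^{\boxtimes m}\otimes M_{m,N_1}\otimes\dots\otimes M_{m,N_j},\qquad N_1,\dots,N_j\in\{L_2,\dots,L_\ell\}.$$
Put $\mathcal N=N_1\boxtimes\dots\boxtimes N_j$. On $C^m\times C^j$, with coordinates $(x,y)$, consider the line bundle
$$(L_1^{\boxtimes m}\boxtimes\mathcal N)\Big(-\sum_{a,c}\{x_a=y_c\}\Big).$$
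By property 2, Künneth and base change, it has no higher direct images under either projection. Its direct images are $\mathcal A$ on $C^m$ and $M_{j,L_1}^{\otimes m}\otimes\mathcal N$ on $C^j$. On the latter, $\mathfrak S_m$ permutes the tensor factors. Therefore
$$H^j(C^m,\mathcal A)^{\mathrm{sgn}}=H^j(C^j,\mathcal E),\qquad\text{where }\ \mathcal E=\textstyle\bigwedge^mM_{j,L_1}\otimes\mathcal N.$$

**Step 5: restriction to one curve.** It is enough to show that $H^1(\mathcal E|_\Gamma)=0$ for the single curve $\Gamma=C\times\{(z,\dots,z)\}\subseteq C^j$. Indeed, the same vanishing then holds on a general curve $C\times\{y\}$, by semicontinuity. By Serre duality on these curves, every section of $\mathcal E^*\otimes\omega_{C^j}$ vanishes on them and so is zero. Serre duality on $C^j$ then gives $H^j(\mathcal E)=0$.

The rank of $M_{j,L_1}$ is $r+2-j$, so $\mathcal E=0$ unless $j\le r$. In that case $M_{j,L_1}|_\Gamma=M_{1,G((r-j+1)z)}$. By property 1, we have $M_{1,G}\cong G^{-1}$, and for $c\ge1$ there are exact sequences
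$$0\to M_{1,G((c-1)z)}\to M_{1,G(cz)}\to\mathcal O_C(-z)\to0 .$$
To obtain them, restrict the line bundle $(\mathcal O_C\boxtimes G(cz))(-\text{diagonal})$ to $C\times\{z\}$, and push the restriction sequence forward to the first factor.

Thus $M_{j,L_1}|_\Gamma$ has a filtration with one quotient $G^{-1}$ and all other quotients $\mathcal O_C(-z)$. Hence $\mathcal E|_\Gamma$ has a filtration whose quotients are copies of
$$N_1(-mz)\qquad\text{and}\qquad N_1\otimes G^{-1}(-qz).$$
These have no $H^1$, by properties 2 and 3. This proves Theorem D. ∎
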